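\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newcommand{\one}{\mathbf 1}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}
\title{Reconstruction and a Comparison of Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hongyu He proved, by comparing solid angles, that if $A$ and $B$ are hypomorphic real symmetric matrices, then $A+tJ$ and $B+tJ$ share a one dimensional lowest eigenspace for all $t$ in some open interval. We give a short proof by comparing the two sides of one polynomial identity. The same comparison proves Tutte's theorem on characteristic polynomials, and the interval can be taken to be an explicit half-line.
\end{abstract}

\section{Introduction}
The Kelly--Ulam conjecture asserts that a graph on at least three vertices is determined by its vertex-deleted subgraphs. Passing to adjacency matrices leads to the following notion. Throughout, $n\geq 3$, and $M_i$ is what remains of a square matrix $M$ when row $i$ and column $i$ are removed.

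\begin{defn}
Two real symmetric $n\times n$ matrices $A$ and $B$ are hypomorphic if for each $i$ there is a permutation matrix $\sigma_i$ with $B_i=\sigma_iA_i\sigma_i^\top$.
\end{defn}

Write $\lambda_1(M)\geq\dots\geq\lambda_n(M)$ for the eigenvalues of a real symmetric matrix $M$, and $eigen_{\lambda_n}(M)$ for the eigenspace of the lowest one. Let $\one$ be the all-ones column vector and $J=\one\one^\top$, with sizes given by the context.

\begin{thm}[Tutte]\label{tutte}
If $A$ and $B$ are hypomorphic, then $A+tJ$ and $B+tJ$ have the same characteristic polynomial for every real $t$.
\end{thm}

Our aim is a simpler proof of the main theorem of He \cite{he}. We state it with an explicit interval.

\begin{thm}[Main Theorem]\label{main}
Let $A$ and $B$ be hypomorphic real symmetric $n\times n$ matrices, and put
$$T=\Big(-\infty,\ \frac{n\lambda_n(A)-\one^\top A\one}{n^2}\Big).$$
For every $t\in T$,
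\begin{enumerate}
\item $\lambda_n(A+tJ)=\lambda_n(B+tJ)$;
\item $eigen_{\lambda_n}(A+tJ)$ and $eigen_{\lambda_n}(B+tJ)$ have dimension one;
\item $eigen_{\lambda_n}(A+tJ)=eigen_{\lambda_n}(B+tJ)$.
\end{enumerate}
\end{thm}

Theorem \ref{main} implies Theorem \ref{tutte} \cite{he}, and most of its difficulty lies there. So we prove both, assuming only elementary linear algebra.

The proofs of Theorem \ref{tutte} by Tutte \cite{tu} and Kocay \cite{k} count spanning subgraphs, including Hamiltonian cycles. He's proof realizes the matrices as Gram matrices of simplices and uses the monotonicity of solid angles. The closest work to ours follows a third route. Godsil and McKay \cite{gm} found a quadratic identity for walk generating functions, and showed that eigenvectors of simple eigenvalues are reconstructible when they are not orthogonal to $\one$; see also \cite{he2}. Hagos \cite{ha} used their identity to show that the characteristic polynomial of a graph is determined by the pairs of characteristic polynomials of its vertex-deleted subgraphs and their complements. Spier \cite{sp} made this constructive. His proof takes square roots of truncated power series to find the first vectors $A^k\one$, forms their inner products to count longer walks, and solves a Hankel system for the missing coefficients.

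Lemma \ref{square} below is the Godsil--McKay identity with its denominators cleared, and the idea of using it to recover the characteristic polynomial is due to Hagos. The simplification is in what follows it. Once the identity is written for polynomials, a look at the leading coefficient gives the eigenvalues and the eigenvectors together. No power series, walk counts or linear systems are needed. I have relied on \cite{sp} and \cite{he2} for the contents of \cite{ha} and \cite{gm}, so I do not exclude that this step has a counterpart among the coefficient computations of \cite{ha}.

The paper is arranged as follows. We attach two polynomials and a polynomial vector to each symmetric matrix. We record how they behave when $tJ$ is added and when an index is deleted. A comparison of degrees shows that hypomorphic matrices share all three. The lowest eigenvector is then a value of the common polynomial vector.

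\section{Notations}
Let $M$ be a real symmetric $m\times m$ matrix and $x$ an indeterminate. We use the adjugate, which satisfies $N\adj(N)=\adj(N)N=\det(N)I$. Put
\begin{enumerate}
\item $p_M=\det(xI-M)$;
\item $y_M=\adj(xI-M)\one$, so that $(xI-M)y_M=p_M\one$;
\item $q_M=\one^\top y_M$, the sum of the coordinates of $y_M$.
\end{enumerate}
The diagonal entries of $\adj(xI-M)$ are monic of degree $m-1$, and the other entries have smaller degree. Hence every coordinate of $y_M$ is monic of degree $m-1$, and $q_M$ has degree exactly $m-1$.

\section{Perturbation and Deletion}
By Cramer's rule, coordinate $j$ of $y_M$ is the determinant of $xI-M$ with column $j$ replaced by $\one$. Expand $\det(xI-M-tJ)$ linearly in each column. Terms with two columns equal to $\one$ vanish, so
\begin{equation}\label{pert}
\det(xI-M-tJ)=p_M-t\,q_M.
\end{equation}

\begin{lem}\label{const}
Let $A$ and $B$ be hypomorphic. Then $p_{A_i}=p_{B_i}$ and $q_{A_i}=q_{B_i}$ for every $i$, and both $p_A-p_B$ and $q_A-q_B$ are constants.
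\end{lem}
Proof: Since $\sigma_iJ\sigma_i^\top=J$, the matrices $A_i+tJ$ and $B_i+tJ$ are similar for every $t$. The first claim follows from (\ref{pert}). The product rule gives
$$\frac{d}{dx}\det(xI-A-tJ)=\sum_{i=1}^n\det(xI-A_i-tJ),$$
and likewise for $B$. The two sums agree, so $(p_A-p_B)-t(q_A-q_B)$ is independent of $x$ for every $t$. Q.E.D.

\medskip
The next lemma is the identity of Godsil and McKay. It is also the Desnanot--Jacobi identity for $xI-A$ bordered by $\one$. We include a direct proof.

\begin{lem}\label{square}
Let $A$ be a real symmetric $n\times n$ matrix, and write $y_A=(y_1,\dots,y_n)^\top$. Then for every $i$,
$$y_i^2=q_A\,p_{A_i}-p_A\,q_{A_i}.$$
\end{lem}
Proof: Let $g=\adj(xI-A)e_i$, where $e_i$ is the $i$-th standard basis vector. Then $g_i=p_{A_i}$, and $\one^\top g=y_i$ because the adjugate is symmetric. The vector $u=p_{A_i}y_A-y_i\,g$ satisfies
$$u_i=0,\qquad (xI-A)u=p_A\,(p_{A_i}\one-y_ie_i).$$
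Removing coordinate $i$ from $u$ therefore leaves a vector $\hat u$ with $(xI-A_i)\hat u=p_A\,p_{A_i}\one$. Multiply by $\adj(xI-A_i)$ and cancel the nonzero polynomial $p_{A_i}$ to get $\hat u=p_A\,y_{A_i}$. Summing the coordinates gives $p_{A_i}q_A-y_i^2=p_A\,q_{A_i}$. Q.E.D.

\section{Comparison of Degrees}
\begin{thm}\label{comp}
If $A$ and $B$ are hypomorphic, then $p_A=p_B$, $q_A=q_B$ and $y_A=y_B$.
\end{thm}
Proof: Let $y_i$ and $z_i$ be the coordinates of $y_A$ and $y_B$. By Lemma \ref{const}, $c=p_A-p_B$ and $d=q_A-q_B$ are constants. Subtracting the identities of Lemma \ref{square} for $A$ and for $B$, we get
\begin{equation}\label{key}
(y_i-z_i)(y_i+z_i)=d\,p_{A_i}-c\,q_{A_i}.
\end{equation}
The factor $y_i+z_i$ has leading term $2x^{n-1}$. The right side is $d\,x^{n-1}$ plus terms of lower degree. Hence $y_i-z_i$ is the constant $d/2$. Summing over $i$ gives
$$d=\frac{nd}{2}.$$
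Since $n\geq3$, we have $d=0$, and so $y_A=y_B$. Now (\ref{key}) reads $c\,q_{A_i}=0$, so $c=0$. Q.E.D.

\medskip
Together with (\ref{pert}), this proves Theorem \ref{tutte}.

\section{Proof of the Main Theorem}
Write $p=p_A=p_B$ and $y=y_A=y_B$. Fix $t\in T$. By Theorem \ref{tutte}, $A+tJ$ and $B+tJ$ have the same lowest eigenvalue $\lambda$, which is the first assertion. The Rayleigh quotient at $\one$ gives
$$\lambda\leq\frac{\one^\top A\one+tn^2}{n}<\lambda_n(A),$$
so $p(\lambda)\neq0$. Let $M$ be $A$ or $B$, and suppose $(M+tJ)v=\lambda v$. Then $(\lambda I-M)v=t(\one^\top v)\one$. Multiplying by $\adj(\lambda I-M)$, we get
$$p(\lambda)\,v=t(\one^\top v)\,y(\lambda).$$
Both lowest eigenspaces are thus nonzero subspaces of $\mathbb R\,y(\lambda)$, so both equal this line. This gives the second and third assertions. Q.E.D.

\medskip
We close with some remarks.
\begin{enumerate}
\item Applied to $-A$ and $-B$, the theorem gives the same conclusions for the highest eigenspaces whenever $t>(n\lambda_1(A)-\one^\top A\one)/n^2$.
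\item As $t\to-\infty$ we have $\lambda\to-\infty$. The coordinates of $y$ are monic of the same degree, so for all sufficiently negative $t$ the common eigenspace is spanned by a positive vector, as it is in \cite{he}.
\item Hypomorphism was used only to know that $A_i+tJ$ and $B_i+tJ$ have the same characteristic polynomial for all $i$ and $t$. All three theorems hold under this weaker assumption, which for graphs is the hypothesis of Hagos.
\item The equation $d=nd/2$ shows why $n=2$ must be excluded. In that size $A=J-I$ and $B=0$ are hypomorphic, but the lowest eigenvalues $\min(-1,2t+1)$ and $\min(0,2t)$ of $A+tJ$ and $B+tJ$ agree only at $t=-1/2$.
\end{enumerate}

\end{document}
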